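\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\rho}{\varrho}

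\begin{document}
\title[A short proof of the de Jong theorem]{A short proof of the infinite quantitative de Jong theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Wasserstein and Kolmogorov bounds in de Jong's CLT for degenerate $U$-statistics of a finite or infinite independent sequence, which are due to D\"obler and Peccati (2017) and D\"obler (2024, 2026). A norm computation for one symmetrized kernel replaces the combinatorial analysis of the fourth moment, and both bounds are read off from one identity based on the trapezoidal rule. The numerical constants become smaller, and the constant depending on the order $p$ takes the explicit value $p\binom{2p}{p}$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Motivation}
The recent paper \cite{Doe26} by D\"obler develops the Malliavin calculus of \cite{DH,Duer} on countable product spaces and arrives at the following theorem \cite[Theorem 3.1]{Doe26}. Let $F$ be a \textit{completely degenerate $U$-statistic} of order $p$ in countably many independent random variables, with unit variance, finite fourth moment and \textit{maximal influence} $\rho^2(F)$, and let $Z\sim N(0,1)$. Then, for a constant $\kappa_p$ depending on $p$ alone,
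\begin{align}
d_\W(F,Z)&\leq\Bigl(\sqrt{\tfrac2\pi}+\tfrac43\Bigr)\sqrt{\abs{\E[F^4]-3}}+\sqrt{\kappa_p}\Bigl(\sqrt{\tfrac2\pi}+\tfrac{2\sqrt2}{\sqrt3}\Bigr)\rho(F),\label{oldw}\\
d_\K(F,Z)&\leq 11.9\sqrt{\abs{\E[F^4]-3}}+\bigl(3.5+10.8\sqrt{\kappa_p}\bigr)\rho(F).\label{oldk}
\end{align}
These bounds quantify the CLT of de Jong \cite{deJo90}, a forerunner of the fourth moment theorem of Nualart and Peccati \cite{NP05}.

The proof in \cite{Doe26} is a passage to the limit from finitely many variables, so the work lies in the finite case. There, \eqref{oldw} is due to D\"obler and Peccati \cite{DP17}. Following de Jong, they sort the quadruples of index sets in the expansion of $\E[F^4]$ by intersection pattern, and $\kappa_p$ results from a combinatorial estimate over these patterns. The finite case of \eqref{oldk} was proved by D\"obler \cite{Doe24}. It needs the estimates of \cite{DP17}, the Berry-Esseen theorem for exchangeable pairs of Shao and Zhang \cite{SZ19}, and a further covariance computation with a second family of exchangeable pairs. For related Kolmogorov bounds, see Privault and Serafin \cite{PS22}.

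\subsection{Results and contributions}
We prove \eqref{oldw} and \eqref{oldk}, with smaller numerical factors and with $\kappa_p=p\binom{2p}{p}$, without using any of the results just mentioned. Apart from martingale convergence, we only quote the textbook bounds on the solutions of Stein's equation. The simplifications, and the earlier ideas behind them, are the following.
\begin{enumerate}[1)]
\item \textit{No classification of quadruples.} We regard $F$ as one symmetric function on the disjoint union of the state spaces. The top Hoeffding component of $F^2$ is then a symmetrized tensor square with its diagonal removed, and two elementary estimates bound its norm from below (Proposition \ref{top}). The positivity used here is that of the contraction norms in \cite{NP05}. D\"obler and Krokowski \cite{DK19} argue in this way for Rademacher chaos, and our point is that the argument works for every degenerate $U$-statistic. Kernels with one block for each variable also appear in \cite{PS22}.
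\item \textit{One identity in place of three results.} Lemma \ref{trap} expresses the failure of the chain rule as the error of the trapezoidal rule. It yields the fourth moment identity of \cite[Lemma 2.2]{DP17} and replaces both exchangeable pairs theorems, those of Stein \cite{St86} and of \cite{SZ19}. The use of monotonicity in the Kolmogorov case comes from \cite{SZ19}. Symmetrizing a Taylor remainder by exchangeability is a known device, see e.g.\ \cite{FK22}.
\item \textit{A two-line estimate of the Kolmogorov remainder.} As in \cite{Doe24}, we use that the increments of $F$ are again degenerate of order $p$. Taking each variable together with its copy as a single coordinate, we reduce the covariance computation of \cite{Doe24} to the commutation of two projections and the pointwise inequality behind the Stroock-Varopoulos inequality \cite{Var85} (Lemma \ref{signed}).
\end{enumerate}
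The spectral computation in Lemma \ref{moments} follows \cite{Led12,ACP14,DP17}, and the final truncation is the one in \cite{Doe26}.

Section \ref{tools} collects the tools, and Section \ref{dejong} contains the theorem and its proof. Proposition \ref{top} is proved in Section \ref{topproof}.

\section{Calculus on product spaces}\label{tools}

\subsection{Setup and notation}
Let $\X=(X_k)$ be a finite or infinite sequence of independent random variables, where $X_k$ has law $\mu_k$ on an arbitrary measurable space $E_k$. We write $[n]:=\{1,\dotsc,n\}$, $\F_M:=\sigma(X_k,k\in M)$, and $L^r_\X$ for the $\sigma(\X)$-measurable elements of $L^r(\Prob)$.

For a finite index set $M$, we call $G\in L^2_\X$ \textit{$M$-degenerate} if it is $\F_M$-measurable and $\E[G\,|\,\F_{M\setminus\{k\}}]=0$ for all $k\in M$. By independence, then $\E[G\,|\,\F_N]=0$ whenever $M\not\subseteq N$. In particular, variables that are degenerate for different sets are orthogonal. The space $\Hs_p$ of \textit{completely degenerate $U$-statistics of order $p$} consists of the $L^2$-convergent sums $F=\sum_{|M|=p}F_M$ with $M$-degenerate $F_M$. For such an $F$ we put
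\[\Inf_k(F):=\sum_{M\ni k}\E[F_M^2],\qquad \rho(F):=\sup_k\sqrt{\Inf_k(F)}.\]
As usual, $d_\W(F,Z)$ is the supremum of $\abs{\E[h(F)]-\E[h(Z)]}$ over all $1$-Lipschitz functions $h$, and $d_\K(F,Z)$ is its supremum over all $h=\one_{(-\infty,z]}$, $z\in\R$.

Throughout the rest of this section, $\X=(X_1,\dotsc,X_n)$ is finite, $p\geq1$, and $F\in\Hs_p\cap L^4_\X$ satisfies $\E[F^2]=1$.

\subsection{Hoeffding decompositions}
Let $D_kG:=G-\E[G\,|\,\F_{[n]\setminus\{k\}}]$. By Fubini's theorem, the $D_k$ are commuting orthogonal projections on $L^2_\X$, and they map $L^4_\X$ into itself. The operators $\prod_{k\in M}D_k\prod_{k\notin M}(\Id-D_k)$, $M\subseteq[n]$, project onto the $M$-degenerate variables and add up to $\Id$. This gives the \textit{Hoeffding decomposition} $L^2_\X=\bigoplus_{q\geq0}\Hs_q$ and shows that every $F_M$ lies in $L^4_\X$. If $J_q$ denotes the projection onto $\Hs_q$, then
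\[L:=-\sum_{k=1}^nD_k=-\sum_{q\geq0}qJ_q.\]

Let $|M|=|N|=p$. If $M$ and $N$ are disjoint, then $F_MF_N$ is $(M\cup N)$-degenerate. Otherwise it depends on fewer than $2p$ coordinates. Summing over ordered pairs $(M,N)$, we obtain the orthogonal decomposition
\begin{equation}\label{square}
F^2=1+A+B,\qquad A\in\bigoplus_{q=1}^{2p-1}\Hs_q,\qquad B=\sum_{M\cap N=\emptyset}F_MF_N\in\Hs_{2p}.
\end{equation}

\begin{prop}[Top component of the square]\label{top}
With $\kappa_p:=p\binom{2p}{p}$, one has $\E[B^2]\geq2-\kappa_p\rho^2(F)$. Equivalently,
\begin{equation}\label{Abound}
\E[A^2]\leq\E[F^4]-3+\kappa_p\rho^2(F).
\end{equation}
\end{prop}

The two forms agree because $\E[F^4]=1+\E[A^2]+\E[B^2]$. The proof is given in Section \ref{topproof} and uses nothing from the intervening pages.

\subsection{Difference operators}
Let $\X'$ be an independent copy of $\X$. For $G\in L^1_\X$, let $G^{(k)}$ arise from $G$ by substituting $X_k'$ for $X_k$, and put $\Delta_kG:=G^{(k)}-G$. Then $\E[\Delta_kG\,|\,\X]=-D_kG$. The \textit{$k$-th swap}, which interchanges $X_k$ and $X_k'$, preserves the law of $(\X,\X')$ and interchanges $G$ and $G^{(k)}$. Hence $\E[\Delta_kG\,\Delta_kH]=-2\,\E[H\Delta_kG]=2\,\E[HD_kG]$ whenever $G\in L^r_\X$, $H\in L^s_\X$ and $\frac1r+\frac1s=1$. Thus the \textit{Dirichlet form}
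\[\En(G,H):=\frac12\sum_{k=1}^n\E[\Delta_kG\,\Delta_kH]\]
satisfies
\begin{equation}\label{ibp}
\En(G,G)=\sum_{k=1}^n\norm{D_kG}_2^2\quad\text{for }G\in L^2_\X,\qquad \En(G,H)=p\,\E[GH]\quad\text{for }G\in\Hs_p.
\end{equation}
From now on we abbreviate
\[\Delta_k:=\Delta_kF,\qquad V_k:=\Delta_k\abs{\Delta_k},\qquad Q:=\frac1{4p}\sum_{k=1}^n\E[\Delta_k^4].\]

\begin{lemma}[Signed squares]\label{signed}
One has $\bigl\lVert\sum_{k}V_k\bigr\rVert_2\leq4p\sqrt{Q/3}$.
\end{lemma}

\begin{proof}
We use the independent pairs $Y_j:=(X_j,X_j')$ as coordinates and mark the corresponding objects with a tilde. Both $F$ and $F^{(k)}$ belong to $\tilde\Hs_p$, and so does $\Delta_k$. The $k$-th swap fixes $Y_j$ for $j\neq k$ and changes the sign of $V_k$. Hence $\E[V_k\,|\,Y_j,j\neq k]=0$, that is, $\tilde D_kV_k=V_k$. Since the projections $\tilde D_k$ commute,
\[\E[V_kV_l]=\E[\tilde D_kV_k\,\tilde D_lV_l]=\E[\tilde D_lV_k\,\tilde D_kV_l]\leq\tfrac12\norm{\tilde D_lV_k}_2^2+\tfrac12\norm{\tilde D_kV_l}_2^2.\]
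For real $a,b$, the Cauchy-Schwarz inequality gives
\[\bigl(b\abs b-a\abs a\bigr)^2=4\Bigl(\int_a^b\abs t\,dt\Bigr)^2\leq\tfrac43(b-a)(b^3-a^3).\]
Summing over $k,l$ and using both parts of \eqref{ibp}, we conclude that
\[\Bigl\lVert\sum_kV_k\Bigr\rVert_2^2\leq\sum_k\tilde\En(V_k,V_k)\leq\frac43\sum_k\tilde\En(\Delta_k,\Delta_k^3)=\frac{4p}3\sum_k\E[\Delta_k^4]=\frac{16p^2}{3}Q.\qedhere\]
\end{proof}

\subsection{Carr\'e-du-champ and the trapezoidal rule}
The normalized \textit{carr\'e-du-champ} of $F$ is
\[\Gamma:=\frac1{2p}\sum_{k=1}^n\E[\Delta_k^2\,|\,\X].\]
Let $g$ be an indefinite integral of a Borel function $g'$ with $g'(x)=O(1+x^2)$ on $\R$. The error of the trapezoidal rule for the mean of $g'$ between $a$ and $b$ is
\[r_g(a,b):=\frac{g'(a)+g'(b)}2-\int_0^1g'\bigl(a+t(b-a)\bigr)\,dt.\]

\begin{lemma}[Trapezoidal identity]\label{trap}
For every such $g$,
\[\E[\Gamma g'(F)]-\E[Fg(F)]=R(g):=\frac1{2p}\sum_{k=1}^n\E\bigl[\Delta_k^2\,r_g(F,F^{(k)})\bigr].\]
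\end{lemma}

\begin{proof}
All terms are integrable because $F\in L^4_\X$. By the $k$-th swap and by \eqref{ibp}, respectively,
\begin{align*}
\E[\Gamma g'(F)]&=\frac1{2p}\sum_k\E[\Delta_k^2\,g'(F)]=\frac1{2p}\sum_k\E\Bigl[\Delta_k^2\,\frac{g'(F)+g'(F^{(k)})}2\Bigr],\\
\E[Fg(F)]&=\frac1p\En\bigl(F,g(F)\bigr)=\frac1{2p}\sum_k\E\Bigl[\Delta_k^2\int_0^1g'(F+t\Delta_k)\,dt\Bigr].
\end{align*}
Subtract the second line from the first.
\end{proof}

\begin{lemma}\label{moments}
One has
\[\norm{\Gamma-1}_2^2\leq\E[F^4]-3+\kappa_p\rho^2(F)\qquad\text{and}\qquad Q\leq2\bigl(\E[F^4]-3\bigr)+3\kappa_p\rho^2(F).\]
\end{lemma}

\begin{proof}
Since $\Delta_k^2=\Delta_k(F^2)-2F\Delta_k$, we have $2p\,\Gamma=L(F^2)-2F\,LF=(L+2p)F^2$. The operator $L+2p$ annihilates $B$, so \eqref{square} gives
\[\Gamma=1+\sum_{q=1}^{2p-1}\Bigl(1-\frac q{2p}\Bigr)J_qA.\]
By orthogonality, $\norm{\Gamma-1}_2^2\leq\E[A^2]$ and $\E[\Gamma F^2]\leq1+\E[A^2]$. For $g(x)=x^3$ one has $r_g(a,b)=\frac12(b-a)^2$, and Lemma \ref{trap} yields
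\[Q=3\,\E[\Gamma F^2]-\E[F^4]\leq3\,\E[A^2]-\bigl(\E[F^4]-3\bigr).\]
Both claims now follow from \eqref{Abound}.
\end{proof}

\section{The infinite quantitative de Jong theorem}\label{dejong}
In this section the sequence $\X$ may be infinite.

\begin{theorem}[Infinite quantitative de Jong CLT]\label{main}
Let $p\in\N$, let $F\in\Hs_p\cap L^4_\X$ satisfy $\E[F^2]=1$, and let $Z\sim N(0,1)$. Then, with $\kappa_p=p\binom{2p}p$,
\begin{align}
d_\W(F,Z)&\leq\Bigl(\sqrt{\tfrac2\pi}+1\Bigr)\sqrt{\abs{\E[F^4]-3}}+\sqrt{\kappa_p}\Bigl(\sqrt{\tfrac2\pi}+\sqrt{\tfrac32}\Bigr)\rho(F),\label{neww}\\
d_\K(F,Z)&\leq\Bigl(1+\sqrt{\tfrac83}\Bigr)\sqrt{\abs{\E[F^4]-3}}+3\sqrt{\kappa_p}\,\rho(F).\label{newk}
\end{align}
In particular, \eqref{oldw} and \eqref{oldk} hold.
\end{theorem}

The last assertion follows from $\sqrt{3/2}<2\sqrt2/\sqrt3$ and $1+\sqrt{8/3}<2.64$. We also recover de Jong's CLT in the form of \cite[Corollary 3.2]{Doe26}.

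\begin{cor}
Let $W_1,W_2,\dotsc$ be completely degenerate $U$-statistics of a fixed order and of unit variance, each based on its own finite or infinite independent sequence. If $\E[W_j^4]\to3$ and $\rho(W_j)\to0$, then $W_j$ converges in distribution to $Z$.
\end{cor}

\begin{remark}
\begin{enumerate}[(a)]
\item The value of $\kappa_p$ enters the proof below only through Lemma \ref{moments}. With the implicitly defined constant of \cite{DP17}, the two inequalities of that lemma are \cite[Lemmas 2.11 and 2.12]{DP17}. So \eqref{neww} and \eqref{newk} are valid for that constant too.
\item Some influence term is necessary, by \cite[Theorem 1.6]{DK19}. We do not claim that the growth of $\kappa_p$ in $p$ is optimal.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem \ref{main}}
We need the following standard facts from \cite[Lemmas 2.3 and 2.4]{CGS}.

\begin{lemma}[Stein's equation]\label{stein}
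For each $h$ as below there is a bounded, absolutely continuous function $g$, with a version $g'$ of its derivative, such that
\[g'(x)-xg(x)=h(x)-\E[h(Z)],\qquad x\in\R,\]
and such that the following holds.
\begin{enumerate}[{\normalfont(a)}]
\item If $h$ is $1$-Lipschitz, then $\abs{g'}\leq\sqrt{2/\pi}$ and $g'$ is $2$-Lipschitz.
\item If $h=\one_{(-\infty,z]}$, then $\abs{g'}\leq1$, and $u(x):=xg(x)$ is nondecreasing with $\sup u-\inf u\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\X$ is finite. Put $\alpha:=\sqrt{\abs{\E[F^4]-3}}$ and $\beta:=\sqrt{\kappa_p}\,\rho(F)$. By Lemma \ref{moments},
\begin{equation}\label{ab}
\norm{\Gamma-1}_2\leq\alpha+\beta,\qquad\sqrt Q\leq\sqrt2\,\alpha+\sqrt3\,\beta.
\end{equation}
For $h$ and $g$ as in Lemma \ref{stein}, Lemma \ref{trap} gives
\begin{equation}\label{master}
\bigl\lvert\E[h(F)]-\E[h(Z)]\bigr\rvert=\bigl\lvert\E[(1-\Gamma)g'(F)]+R(g)\bigr\rvert\leq(\alpha+\beta)\sup\abs{g'}+\abs{R(g)}.
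\end{equation}

\smallskip\noindent\textit{Wasserstein distance.}
In case (a), compare the integrand in $r_g(a,b)$ with $g'(a)$ for $t\leq\frac12$ and with $g'(b)$ for $t\geq\frac12$. This shows that
\[\abs{r_g(a,b)}\leq2\int_0^{1/2}2t\abs{b-a}\,dt=\tfrac12\abs{b-a}.\]
Since $\sum_k\E[\Delta_k^2]=2p$ by \eqref{ibp}, the Cauchy-Schwarz inequality yields
\[\abs{R(g)}\leq\frac1{4p}\sum_k\E\bigl[\abs{\Delta_k}^3\bigr]\leq\frac1{4p}\sqrt{2p}\,\sqrt{4pQ}=\sqrt{Q/2}.\]
Together with \eqref{ab} and \eqref{master}, this proves \eqref{neww}.

\smallskip\noindent\textit{Kolmogorov distance.}
In case (b), $g'$ equals $u-v$ up to an additive constant, where $v:=\one_{(z,\infty)}$. Choose $c\in\R$ so that the nondecreasing function $w:=u+v-c$ satisfies $\abs w\leq1$. The mean of a monotone function over a segment lies between its values at the endpoints, so it differs from their average by at most half their distance. Applying this to $u$ and to $v$, we get $\abs{r_g(a,b)}\leq\frac12\abs{w(b)-w(a)}$. As $w(F^{(k)})-w(F)$ vanishes or has the sign of $\Delta_k$, it follows that
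\[\abs{R(g)}\leq\frac1{4p}\sum_k\E\bigl[V_k\bigl(w(F^{(k)})-w(F)\bigr)\bigr]=-\frac1{2p}\E\Bigl[w(F)\sum_kV_k\Bigr]\leq2\sqrt{Q/3}.\]
Here the equality comes from the $k$-th swap and the last step from Lemma \ref{signed}. Together with \eqref{ab} and \eqref{master}, this proves \eqref{newk}.

\smallskip\noindent\textit{Infinite sequences.}
The martingale $F_n:=\E[F\,|\,\F_{[n]}]=\sum_{M\subseteq[n]}F_M$ converges to $F$ in $L^4$. For large $n$, the finite case therefore applies to $G_n:=F_n/\norm{F_n}_2$. Moreover, $G_n\to F$ in $L^4$ and $\rho(G_n)\leq\rho(F)/\norm{F_n}_2\to\rho(F)$. We have $\E[h(G_n)]\to\E[h(F)]$ for Lipschitz $h$, which gives \eqref{neww}. The same convergence holds for $h=\one_{(-\infty,z]}$ if $\Prob(F=z)=0$. So the right-hand side of \eqref{newk} bounds $\abs{\Prob(F\leq z)-\Prob(Z\leq z)}$ for a dense set of $z$, and by right-continuity for all $z$.
\end{proof}

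\section{A proof of Proposition \ref{top} by symmetrization}\label{topproof}

\subsection{Kernels on the disjoint union}
Let $S:=\{(k,x):k\in[n],\,x\in E_k\}$ carry the finite measure that equals $\mu_k$ on the $k$-th piece, and call $k$ the \textit{label} of $(k,x)$. Integrals and norms on $S^q$ refer to the product measure.

Let $G\in\Hs_q$ have the components $G_M=g_M(X_j,j\in M)$. Its \textit{kernel} is the symmetric function $g$ on $S^q$ defined as follows. If the tuple $s$ lists the points $(j,x_j)$, $j\in M$, in some order, where $|M|=q$, then $g(s):=g_M(x_j,j\in M)$. If $s$ has a repeated label, then $g(s):=0$. The tuples with label set $M$ contribute $q!\,\E[G_M^2]$ to the integral of $g^2$, and hence
\begin{equation}\label{iso}
\norm g^2=q!\,\E[G^2].
\end{equation}

\subsection{Proof of Proposition \ref{top}}
Let $f$ be the kernel of $F$, and let $\Lambda\subseteq S^{2p}$ be the set of tuples with a repeated label. For each of the $m:=\binom{2p}p$ subsets $I\subseteq[2p]$ of size $p$, define a function on $S^{2p}$ by
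\[h_I(s):=\frac{f(s_I)f(s_{I^c})}{p!},\qquad\text{where }s_I:=(s_i)_{i\in I},\]
and put $h:=\sum_Ih_I$. Then $h_I=h_{I^c}$, and $\norm{h_I}=1$ by \eqref{iso}. By \eqref{square}, the kernel of $B$ is $p!\,h\one_{\Lambda^c}$, so \eqref{iso} gives
\begin{equation}\label{split}
m\,\E[B^2]=\norm h^2-\norm{h\one_\Lambda}^2.
\end{equation}

To bound the first term, fix two such subsets $I,K$. Split $s$ into the blocks $a,b,c,e$ indexed by $I\cap K$, $I\setminus K$, $K\setminus I$ and $I^c\cap K^c$. The blocks $b$ and $c$ have the same length, and $h_Ih_K$ is integrable. By Fubini's theorem and the symmetry of $f$,
\[(p!)^2\langle h_I,h_K\rangle=\int f(a,b)f(c,e)f(a,c)f(b,e)=\iint\Bigl(\int f(a,b)f(e,b)\,db\Bigr)^2da\,de\geq0.\]
Keeping only the terms with $K=I$ or $K=I^c$ in $\norm h^2=\sum_{I,K}\langle h_I,h_K\rangle$, we obtain
\[\norm h^2\geq2m.\]

For the second term, note that $h_I$ vanishes on $\Lambda$ unless $s_I$ and $s_{I^c}$ share a label. Since $\sum_k\Inf_k(F)=p$,
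\[\norm{h_I\one_\Lambda}^2=\sum_{M\cap N\neq\emptyset}\E[F_M^2]\,\E[F_N^2]\leq\sum_{k=1}^n\Inf_k(F)^2\leq p\,\rho^2(F).\]
The triangle inequality now gives $\norm{h\one_\Lambda}^2\leq m^2p\,\rho^2(F)$. Inserting both bounds into \eqref{split}, we arrive at $\E[B^2]\geq2-mp\,\rho^2(F)=2-\kappa_p\rho^2(F)$.\qed

\end{document}
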